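\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyl}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{A short proof of well-posedness and of the gradient estimate near the
boundary for a degenerate viscous Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give simpler proofs of two theorems of Attouchi on the Dirichlet problem for
$$\partial_t u-\Delta_p u=|\nabla u|^q,\qquad q>p-1>1,$$
in a bounded domain $\Omega$: local well-posedness in $W^{1,\infty}$ with blow-up
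alternative, and the estimate
$|\nabla u|\le C_1\,\mathrm{dist}(x,\partial\Omega)^{-1/(q-p+1)}+C_2$.
The estimate is obtained without Bernstein's method. Where the gradient is nearly
maximal, the linear weak Harnack inequality forces the solution to move like a
plane wave, and this is faster than the upper bound on $u_t$ allows. No regularity
theory for degenerate equations is used.
\end{abstract}

\section{Introduction and main results}

We consider the initial boundary value problem
\begin{equation}\label{equi}
\left\{
\begin{array}{ll}
\partial_t u-\dv(|\nabla u|^{p-2}\nabla u)=|\nabla u|^q, & x\in\Omega,\ t>0,\\
u(x,t)=g(x), & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x), & x\in\Omega,
\end{array}
\right.
\end{equation}
with $q>p-1>1$, in a bounded domain $\Omega\subset\R^N$ of class $C^{2+\alpha}$.
The data satisfy
\begin{equation}\label{initial}
g\in C^2(\overline\Omega),\qquad u_0\in W^{1,\infty}(\Omega),\qquad u_0\ge0,\qquad
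u_0=g\ \text{ on }\partial\Omega .
\end{equation}

For $p=2$ this is the viscous Hamilton-Jacobi equation. Its solutions stay bounded,
but if $q>2$ their gradient can become infinite in finite time; see \cite{QS}.
Souplet and Zhang \cite{SZ} bounded the gradient by a negative power of the distance
to the boundary, which confines the singularities to $\partial\Omega$. Their
argument, like that of Lions \cite{Lions} for the stationary equation, is a local
version of Bernstein's method. A sharper form of the estimate is in \cite{AS2}.

For $p>2$ the diffusion degenerates where $\nabla u=0$. Lauren\c{c}ot and Stinner
\cite{LS} showed that there is no global Lipschitz solution for $q>p$ and large data.
Attouchi \cite{A} then constructed the maximal Lipschitz solution and extended the
estimate of \cite{SZ} to it. The proof of the estimate in \cite{A} uses the H\"older
continuity of $\nabla u$, due to DiBenedetto and Friedman \cite{DF}, the further
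smoothness of $u$ on $\{\nabla u\ne0\}$, and a Bernstein computation for
$|\nabla u|^2$ multiplied by a special cut-off function. The related estimates known
to us also rest on Bernstein's method, either in its classical form
\cite{BL,BGV,A2,AS1} or in its viscosity form \cite{Barles}.

Our purpose is to prove the well-posedness theorem and the gradient estimate of
\cite{A}, in the same generality, without any of these three ingredients. We write
$$Q_T=\Omega\times(0,T),\qquad \delta(x)=\mathrm{dist}(x,\partial\Omega),\qquad
a(\xi)=|\xi|^{p-2}\xi,$$
and we keep the notion of solution of \cite{A}.

\begin{definition}\label{def}
Let $m=\max(p,q)$, and let
$u\in C(\overline\Omega\times[0,T))\cap L^m(0,T;W^{1,m}(\Omega))$ have
$u_t\in L^2(Q_T)$. We call $u$ a weak subsolution of \eqref{equi} on $Q_T$ if
$u(\cdot,0)\le u_0$, $u\le g$ on $\partial\Omega$, and
$$\iint_{Q_T}u_t\psi+a(\nabla u)\cdot\nabla\psi\le\iint_{Q_T}|\nabla u|^q\psi$$
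for every nonnegative $\psi\in C(\overline{Q_T})\cap L^p(0,T;W^{1,p}(\Omega))$
vanishing on $\partial\Omega\times(0,T)$. Reversing the three inequalities defines
supersolutions. A weak solution is a function that is both.
\end{definition}

The first theorem is \cite[Theorem 1.1]{A}.

\begin{theor}\label{exis}
Assume \eqref{initial} and $\|\nabla u_0\|_\infty\le M$.
\begin{enumerate}[(i)]
\item There are $T_0,\Lambda>0$, depending only on $M,p,q,\Omega,\|g\|_{C^2}$, such
that \eqref{equi} has a weak solution on $Q_{T_0}$ with $|\nabla u|\le\Lambda$.
\item For each $T>0$, at most one weak solution belongs to
$L^\infty_{loc}([0,T);W^{1,\infty}(\Omega))$.
\item In this class there is a unique maximal solution $u$, with existence time
$T_{max}$. It satisfies $\min u_0\le u\le\max u_0$. If $T_{max}<\infty$, then
$\|\nabla u(t)\|_\infty\to\infty$ as $t\to T_{max}$.
\end{enumerate}
\end{theor}

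\begin{rem}
The inequality in Definition \ref{def} is equivalent to the corresponding inequality
on almost every time slice, so solutions can be restricted and concatenated in time.
The maximal solution is a weak solution on $Q_T$ for each $T<T_{max}$, and it has no
extension in the class of (ii). As in the proof given in \cite{A}, $T_0$ depends on
$\Omega$ through the radius of its exterior balls.
\end{rem}

The gradient estimate is \cite[Theorem 1.2]{A}.

\begin{theor}\label{profil}
Under the same assumptions, the maximal solution satisfies
\begin{equation}\label{est}
|\nabla u(x,t)|\le C_1\,\delta(x)^{-1/(q-p+1)}+C_2
\end{equation}
for every $t\in(0,T_{max})$ and every $x\in\Omega$ at which $u(\cdot,t)$ is
differentiable. Here $C_1=C_1(p,q,N)$ and $C_2=C_2(p,q,\Omega,M,\|g\|_{C^2})$.
\end{theor}

By \cite{DF} the gradient exists at every point, but we shall not need this. As in
\cite{A}, the proof uses a regularizing effect, \cite[Theorem 1.3]{A}, which we also
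prove.

\begin{theor}\label{reg}
The maximal solution satisfies $u_t\le\dfrac{\|u_0\|_\infty}{(p-2)t}$ a.e.\ in
$Q_{T_{max}}$.
\end{theor}

The idea behind our proof of Theorem \ref{profil} is as follows. Rescale so that
$|\nabla u|\le1$ in a unit cylinder, and suppose that a directional derivative
$\partial_eu$ comes close to $1$. After truncation, $1-\partial_eu$ is a nonnegative
supersolution of a linear uniformly parabolic equation, so $\nabla u$ is close to $e$
on average. Then $u$ rises, on average, as fast as the plane wave $e\cdot x+t$. If the
gradient was large before rescaling, Theorem \ref{reg} forbids this. Hence the bound
on the gradient improves by a fixed factor in a smaller cylinder, and \eqref{est}
follows by summing a geometric series.

The dichotomy between a drop of $\sup|\nabla u|$ and closeness of $\nabla u$ to a fixed
vector is borrowed from the $C^{1,\alpha}$ theory of the $p$-Laplacian; see
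\cite{Evans,DF} and \cite[Section 4]{JS}. In that theory the second case needs a
separate analysis. Our observation is that here the source term rules it out. The
final induction plays the part of the doubling lemma of \cite{PQS}. For Theorem
\ref{exis} we follow the plan of \cite{A} (regularization, barriers, translations,
energy estimates), but one explicit global barrier replaces the two used there, and
the usual monotonicity argument replaces \cite{DF}. The proof of Theorem \ref{reg} is
the scaling argument of \cite{A}, whose principle goes back to \cite{BC}, shortened
by using the comparison principle. The blow-up criterion \cite[Theorem 1.4]{A} is a
separate result and is not revisited.

Besides standard facts on Sobolev spaces, we quote two classical results, both about
uniformly parabolic equations.

\medskip\noindent
\textbf{(A) Solvability} \cite[Chapter V]{LSU}. \emph{Let $\Phi,F\in C^\infty(\R^N)$,
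with $F$ and $DF$ bounded and $cI\le D^2\Phi\le c^{-1}I$ for some $c>0$. Under
\eqref{initial}, for every $T>0$ the equation
$v_t-\dv\big(D\Phi(\nabla v)\big)=F(\nabla v)$ has a solution
$v\in C(\overline{Q_T})\cap C^\infty(Q_T)\cap W^{2,1}_2(Q_T)$ with $v=g$ on
$\partial\Omega$ and $v(\cdot,0)=u_0$.}

\medskip\noindent
\textbf{(B) Weak Harnack inequality} (Moser \cite{Moser}, Trudinger \cite{Tru}; see
also \cite[Chapter VI]{Lieb}). \emph{Set
$$\cyl=B_1\times(-1,0),\qquad \cyl^-=B_{1/2}\times(-\tfrac34,-\tfrac12),\qquad
\cyl^+=B_{1/2}\times(-\tfrac14,0).$$
Let $A$ and $b$ be measurable on $\cyl$, with $A$ symmetric,
$\mu^{-1}I\le A\le\mu I$ and $|b|\le\mu$. If $w\ge0$ is bounded,
$\nabla w\in L^2(\cyl)$, and $w_t-\dv(A\nabla w)\ge b\cdot\nabla w$ in
$\mathcal D'(\cyl)$, then}
$$\iint_{\cyl^-}w\le C(N,\mu)\,\essinf_{\cyl^+}w .$$

Section 2 contains the proofs of Theorems \ref{exis} and \ref{reg}, and Section 3
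that of Theorem \ref{profil}.

\section{Proof of Theorems \ref{exis} and \ref{reg}}

\subsection{Local existence}\label{secex}

Put $L=M+\|\nabla g\|_\infty+1$ and $\Lambda=5L$. Fix a smooth nondecreasing function
$\chi$ with $\chi(s)=s$ for $s\le\Lambda^2+1$ and $\chi$ constant for large $s$. For
$0<\eps\le1$ set
$$\Phi_\eps(\xi)=\frac12\int_0^{|\xi|^2}\chi(s+\eps)^{(p-2)/2}\,ds,\qquad
a_\eps=D\Phi_\eps,\qquad F_\eps(\xi)=\chi(|\xi|^2+\eps)^{q/2}.$$
On the ball $|\xi|\le\Lambda$ we have $a_\eps(\xi)=(|\xi|^2+\eps)^{(p-2)/2}\xi$. On this
ball $Da_\eps(\xi)\ge|\xi|^{p-2}I$, the functions $a_\eps,F_\eps$ are bounded in $C^1$
uniformly in $\eps$, and they tend in $C^1$ to $a$ and $|\xi|^q$ as $\eps\to0$.
By (A) there is a solution $u_\eps$ of
\begin{equation}\label{apro}
P_\eps u_\eps:=\partial_tu_\eps-\dv a_\eps(\nabla u_\eps)-F_\eps(\nabla u_\eps)=0
\end{equation}
with data $g$ and $u_0$, on any given time interval. The operator $P_\eps$ obeys the
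classical comparison principle, because two functions have the same gradient at an
interior maximum of their difference.

\medskip\noindent
\textbf{STEP 1.} \emph{There is $T_0=T_0(M,p,q,\Omega,\|g\|_{C^2})>0$ such that}
\begin{equation}\label{bdry}
|u_\eps-g|\le4L\delta\quad\text{in }Q_{T_0}.
\end{equation}

Let $\rho$ be a uniform exterior ball radius for $\Omega$. Given
$y\in\partial\Omega$, let $d(x)$ be the distance from $x$ to the exterior ball at $y$.
In $\Omega$ we have
$$\delta(x)\le d(x)\le|x-y|,\qquad|\nabla d|=1,\qquad 0\le D^2d\le\rho^{-1}I.$$
For $K>0$ to be chosen, let $T_0=K^{-2}$ and
$$\varphi(s)=L\Big(s+\frac{1-e^{-Ks}}K\Big),\qquad
W_\pm(x,t)=g(x)\pm(1+K^2t)\,\varphi(d(x)).$$
For $s\ge0$,
$$L\le\varphi'\le2L,\qquad\varphi''<0,\qquad K^2\varphi-\varphi''=LK^2s+LK\ge K.$$
Thus $1\le|\nabla W_\pm|\le\Lambda$ in $Q_{T_0}$, and $A=Da_\eps(\nabla W_\pm)$ satisfies
$I\le A\le C(p,L)I$. It follows that
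\begin{align*}
\pm P_\eps W_\pm&=K^2\varphi-(1+K^2t)\big[\varphi''A\nabla d\cdot\nabla d
+\varphi'\tr(AD^2d)\big]\mp\tr(AD^2g)\mp F_\eps(\nabla W_\pm)\\
&\ge K^2\varphi-\varphi''-C_0\ \ge\ K-C_0,
\end{align*}
where $C_0>0$ depends only on $N,p,q,L,\rho,\|D^2g\|_\infty$. Take $K=C_0$. Since
$|u_0-g|\le L\delta\le\varphi(d)$, we have $W_-\le u_\eps\le W_+$ on the parabolic
boundary of $Q_{T_0}$, hence in $Q_{T_0}$. So
$|u_\eps(x,t)-g(x)|\le4L|x-y|$ for every $y\in\partial\Omega$, which is \eqref{bdry}.

\medskip\noindent
\textbf{STEP 2.} \emph{We have $|\nabla u_\eps|\le\Lambda$ in $Q_{T_0}$.}

For $h\in\R^N$, let $\Omega_h$ be the open set of those $x$ for which the segment
$[x,x+h]$ lies in $\Omega$. If $x\in\partial\Omega_h$, the segment lies in
$\overline\Omega$ and meets $\partial\Omega$, so $\delta(x)+\delta(x+h)\le|h|$. By
\eqref{bdry},
$$|u_\eps(x+h,t)-u_\eps(x,t)|\le4L|h|+\|\nabla g\|_\infty|h|\le\Lambda|h|.$$
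The bound $\Lambda|h|$ also holds for $x\in\Omega_h$ and $t=0$. Since
$u_\eps(x+h,t)\pm\Lambda|h|$ solve \eqref{apro}, comparison extends it to
$\Omega_h\times(0,T_0)$. Now let $h\to0$.

\medskip\noindent
\textbf{STEP 3.} \emph{Passage to the limit.}

Multiplying \eqref{apro} by $\partial_tu_\eps$ and using $\Phi_\eps\ge0$ gives
$$\iint_{Q_{T_0}}(\partial_tu_\eps)^2\le2\int_\Omega\Phi_\eps(\nabla u_0)
+\iint_{Q_{T_0}}F_\eps(\nabla u_\eps)^2\le C.$$
With Steps 1 and 2, this makes $(u_\eps)$ relatively compact in
$C(\overline{Q_{T_0}})$ \cite[Corollary 4]{Simon}. Along a subsequence,
$u_\eps\to u$ uniformly, and $\partial_tu_\eps\rightharpoonup u_t$,
$\nabla u_\eps\rightharpoonup\nabla u$ in $L^2$. Testing \eqref{apro} with $u_\eps-u$,
we get
$$\iint_{Q_{T_0}}a_\eps(\nabla u_\eps)\cdot\nabla(u_\eps-u)
=\iint_{Q_{T_0}}\big(F_\eps(\nabla u_\eps)-\partial_tu_\eps\big)(u_\eps-u)\to0.$$
Since $a_\eps\to a$ uniformly on $|\xi|\le\Lambda$ and
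$\nabla u_\eps\rightharpoonup\nabla u$, it follows that
$$2^{2-p}\iint_{Q_{T_0}}|\nabla u_\eps-\nabla u|^p\le
\iint_{Q_{T_0}}\big(a(\nabla u_\eps)-a(\nabla u)\big)\cdot\nabla(u_\eps-u)\to0.$$
So, along a further subsequence,
\begin{equation}\label{conv}
|\nabla u_\eps|\le\Lambda,\qquad\nabla u_\eps\to\nabla u\quad\text{a.e.\ in }Q_{T_0}.
\end{equation}
We can now pass to the limit in the weak form of \eqref{apro}. This proves (i).

\subsection{The blow-up alternative}

Assertion (ii) is proved independently in the next subsection. It allows us to glue
all the solutions in its class into a maximal one. Suppose that $T_{max}<\infty$ and
that $\|\nabla u(t_k)\|_\infty$ is bounded for some sequence $t_k\to T_{max}$. By (i),
the solutions with initial data $u(t_k)$ exist for a time independent of $k$. For
large $k$ they extend $u$ beyond $T_{max}$, which is impossible.

\subsection{Uniqueness}

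The following comparison principle gives (ii). Applied with constant functions, it
also gives $\min u_0\le u\le\max u_0$, and so completes the proof of Theorem
\ref{exis}.

\begin{propo}\label{comp}
If $u$ is a subsolution and $v$ a supersolution of \eqref{equi}, both in
$L^\infty(0,T;W^{1,\infty}(\Omega))$, then $u\le v$ in $Q_T$.
\end{propo}

\begin{proof}
Let $\xi,\eta$ range over a bounded set. Then $a(\xi)-a(\eta)=B(\xi-\eta)$, where
$B=\int_0^1Da(\eta+s(\xi-\eta))\,ds$ is symmetric and $0\le B\le CI$, so that
$B^2\le CB$. Also $|\xi|^q=|a(\xi)|^{q/(p-1)}$ with $q/(p-1)>1$. Hence
$$\big||\xi|^q-|\eta|^q\big|^2\le C|a(\xi)-a(\eta)|^2
\le C\big(a(\xi)-a(\eta)\big)\cdot(\xi-\eta).$$
Put $G=(a(\nabla u)-a(\nabla v))\cdot\nabla(u-v)\ge0$ and test with $w=(u-v)_+$. For
a.e.\ $t$,
$$\frac12\frac d{dt}\int_\Omega w^2\le\int_{\{w>0\}}\big(C\sqrt G\,w-G\big)
\le\frac{C^2}4\int_\Omega w^2 .$$
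As $w(\cdot,0)=0$, Gronwall's lemma gives $w=0$.
\end{proof}

\subsection{Regularizing effect}

Let $\gamma=1/(p-2)$ and $\sigma>1$. The function
$u^\sigma(x,t)=\sigma^\gamma u(x,\sigma t)-(\sigma^\gamma-1)\|u_0\|_\infty$ satisfies
$$\partial_tu^\sigma-\Delta_pu^\sigma=\sigma^{-\gamma(q-p+1)}|\nabla u^\sigma|^q
\le|\nabla u^\sigma|^q,$$
and $u^\sigma\le u$ on the parabolic boundary. By Proposition \ref{comp},
$u^\sigma\le u$ for $t<T_{max}/\sigma$. Dividing $u^\sigma-u$ by $\sigma-1$ and letting
$\sigma\to1$, we find $\gamma u+tu_t\le\gamma\|u_0\|_\infty$ in the sense of
distributions, hence a.e. Since $u\ge0$, Theorem \ref{reg} follows.

\section{Gradient estimate: proof of Theorem \ref{profil}}

In this section $u$ is the maximal solution and $\kappa=q-p+1>0$. We first check that
the truncated derivatives of $u$ are subsolutions of the linearized equation.

\begin{lem}\label{sub}
Let $e$ be a unit vector, $k>0$ and $z=(\partial_eu-k)_+$. Then
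$\nabla z\in L^2_{loc}(Q_{T_{max}})$ and
\begin{equation}\label{lin}
z_t-\dv\big(Da(\nabla u)\nabla z\big)\le q|\nabla u|^{q-2}\nabla u\cdot\nabla z
\quad\text{in }\mathcal D'(Q_{T_{max}}).
\end{equation}
\end{lem}

\begin{proof}
The statement is local. Given $t_1\in(0,T_{max})$, restart the construction of
Section \ref{secex} slightly before $t_1$, with
$\sup_{t\le t_1}\|\nabla u(t)\|_\infty$ in place of $M$. By uniqueness, for $t$ near
$t_1$ the function $u$ is a limit of smooth solutions $u_\eps$ of \eqref{apro} as in
\eqref{conv}. The coefficients $A_\eps=Da_\eps(\nabla u_\eps)$ and
$b_\eps=DF_\eps(\nabla u_\eps)$ are uniformly bounded and converge a.e.\ to those of
\eqref{lin}.

Differentiating \eqref{apro} shows that $\partial_eu_\eps$ solves
$v_t-\dv(A_\eps\nabla v)=b_\eps\cdot\nabla v$. A convex function of a solution is a
subsolution, so the locally Lipschitz function $z_\eps=(\partial_eu_\eps-k)_+$
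satisfies
\begin{equation}\label{lineps}
\partial_tz_\eps-\dv(A_\eps\nabla z_\eps)\le b_\eps\cdot\nabla z_\eps .
\end{equation}
We have $A_\eps\ge k^{p-2}I$ where $z_\eps>0$, and $\nabla z_\eps=0$ a.e.\ elsewhere.
Testing \eqref{lineps} with $z_\eps\zeta^2$, where $0\le\zeta\in C_c^\infty$, we obtain
$$k^{p-2}\iint\zeta^2|\nabla z_\eps|^2\le C+C\iint\zeta|\nabla z_\eps|$$
with $C$ independent of $\eps$. Thus $\nabla z_\eps$ is bounded in $L^2_{loc}$. Since
$z_\eps\to z$ boundedly a.e., $\nabla z_\eps\rightharpoonup\nabla z$ in $L^2_{loc}$, and
\eqref{lineps} passes to the limit.
\end{proof}

The next lemma is the heart of the proof. The cylinders adapted to a gradient of size
$\lambda>0$ are
\begin{align*}
\cyl_\lambda(x_0,t_0)&=B(x_0,\lambda^{-\kappa})\times(t_0-\lambda^{p-2q},t_0),\\
\cyl^+_\lambda(x_0,t_0)&=B(x_0,\tfrac12\lambda^{-\kappa})\times
(t_0-\tfrac14\lambda^{p-2q},t_0).
\end{align*}

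\begin{lem}\label{drop}
There is $\theta=\theta(p,q,N)\in(0,1)$ with the following property. If
$$|\nabla u|\le\lambda\quad\text{and}\quad u_t\le\tfrac12\lambda^q\quad
\text{a.e.\ in }\cyl_\lambda(x_0,t_0)\Subset Q_{T_{max}},$$
then $|\nabla u|\le\theta\lambda$ a.e.\ in $\cyl^+_\lambda(x_0,t_0)$.
\end{lem}

\begin{proof}
The function $v(y,s)=\lambda^{q-p}u(x_0+\lambda^{-\kappa}y,\,t_0+\lambda^{p-2q}s)$ has
$\nabla v=\lambda^{-1}\nabla u$ and $v_s=\lambda^{-q}u_t$. In $\cyl$ it satisfies
$$v_s-\dv a(\nabla v)=|\nabla v|^q,\qquad|\nabla v|\le1,\qquad v_s\le\tfrac12 .$$
Inequality \eqref{lin} is invariant under this scaling, because
$p-2+2\kappa=q-1+\kappa=2q-p$. Fix a unit vector $e$. By Lemma \ref{sub} with
$k=\lambda/2$, the function
$$w=\tfrac12-\big(\partial_ev-\tfrac12\big)_+=\min\big(1-\partial_ev,\tfrac12\big)\ge0$$
satisfies $w_s-\dv(A\nabla w)\ge b\cdot\nabla w$ in $\cyl$, with $A=Da(\nabla v)$ and
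$|b|\le q$. Where $\partial_ev>\frac12$ we have $2^{2-p}I\le A\le(p-1)I$. Elsewhere
$\nabla w=0$ a.e., so we may replace $A$ by $I$ there. Hence (B) applies to $w$, with
$\mu$ depending only on $p,q$. Moreover, since $|\nabla v|\le1$,
$$|\nabla v-e|^2\le2(1-\partial_ev)\le8w .$$

Fix once and for all $\zeta\in C_c^\infty(\cyl^-)$ with $\zeta\ge0$ and
$\iint\zeta=1$. Test the equation for $v$ with $\zeta$, and note that
$\iint a(e)\cdot\nabla\zeta=0$. With constants $C=C(p,q,N)$, we get
\begin{align*}
\frac12\le\iint(1-v_s)\zeta
&=\iint\big(|e|^q-|\nabla v|^q\big)\zeta+\big(a(\nabla v)-a(e)\big)\cdot\nabla\zeta\\
&\le C\iint_{\cyl^-}|\nabla v-e|
\le C\Big(\iint_{\cyl^-}w\Big)^{1/2}\le C\Big(\essinf_{\cyl^+}w\Big)^{1/2}.
\end{align*}
Therefore $1-\partial_ev\ge w\ge c$ a.e.\ in $\cyl^+$, where
$c=c(p,q,N)\in(0,\frac12]$. Letting $e$ run over a countable dense set of directions
gives $|\nabla v|\le1-c=:\theta$ a.e.\ in $\cyl^+$.
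\end{proof}

\subsection*{Proof of Theorem \ref{profil}}

By Theorem \ref{exis}, $|\nabla u|\le\Lambda$ in $Q_{T_0}$ and $T_0<T_{max}$. Since
$\|u_0\|_\infty\le\|g\|_\infty+M\,\mathrm{diam}\,\Omega$ and $p<2q$, Theorem \ref{reg}
provides $\lambda_0=\lambda_0(p,q,\Omega,M,\|g\|_{C^2})$ such that, for all
$\lambda\ge\lambda_0$,
\begin{equation}\label{large}
\Lambda\le\theta\lambda,\qquad\lambda^{p-2q}\le\tfrac12T_0,\qquad
u_t\le\tfrac12\lambda^q\ \text{ a.e.\ for }t>\tfrac12T_0 .
\end{equation}
Define $R=R(p,q,N)>0$ by $R\theta^{-\kappa}=R+1$. Fix $T\in(T_0,T_{max})$ and consider
the property
\begin{equation}\tag{$H_\lambda$}
|\nabla u|\le\lambda\quad\text{a.e.\ in }\{\delta>R\lambda^{-\kappa}\}\times(0,T).
\end{equation}

We claim that $(H_\lambda)$ implies $(H_{\theta\lambda})$ when $\lambda\ge\lambda_0$.
Indeed, let $\delta(x_0)>R(\theta\lambda)^{-\kappa}=(R+1)\lambda^{-\kappa}$ and
$T_0\le t_0\le T$. Then
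$$\cyl_\lambda(x_0,t_0)\subset\{\delta>R\lambda^{-\kappa}\}\times(\tfrac12T_0,T),$$
so Lemma \ref{drop} gives $|\nabla u|\le\theta\lambda$ a.e.\ in
$\cyl^+_\lambda(x_0,t_0)$. Countably many such cylinders cover
$\{\delta>R(\theta\lambda)^{-\kappa}\}\times[T_0,T)$. For $t<T_0$ we have
$|\nabla u|\le\Lambda\le\theta\lambda$ by \eqref{large}. This proves the claim.

Let $\lambda\ge\lambda_0$. Since $\nabla u$ is bounded in $Q_T$, property
$(H_{\theta^{-j}\lambda})$ holds for some integer $j\ge0$. Applying the claim $j$ times
gives $(H_\lambda)$. As $u$ is continuous, this means that for every $t\in(0,T)$ the
function $u(\cdot,t)$ is $\lambda$-Lipschitz on each ball contained in
$\{\delta>R\lambda^{-\kappa}\}$. Hence, wherever $u(\cdot,t)$ is differentiable,
$$|\nabla u(x,t)|\le\max\Big(\lambda_0,\ \big(R/\delta(x)\big)^{1/\kappa}\Big).$$
Neither $R$ nor $\lambda_0$ depends on $T$. This is \eqref{est}, with
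$C_1=R^{1/\kappa}$ and $C_2=\lambda_0$. \qed

\end{document}
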